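\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{times}
\usepackage[utf8]{inputenc}
\usepackage[hidelinks]{hyperref}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]

\newcommand{\np}{\mathrm{NP}}
\newcommand{\conp}{\mathrm{coNP}}
\newcommand{\sharpp}{\mathrm{\#P}}
\newcommand{\sharpwone}{\mathrm{\#W[1]}}
\newcommand{\unique}{\textsc{Unique-Committee}}
\newcommand{\counting}{\textsc{\#Winning-Committees}}

\title{One Reduction for Ties in Sequential Approval Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Janeczko and Faliszewski showed that it is $\conp$-complete to decide
  if an approval election has a unique winning committee, for the greedy
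  variant of each 1-concave Thiele rule other than AV, for
  Phragm{\'e}n's sequential rule, and for Method of Equal Shares and its
  first phase. Their argument relies on three separate reductions. We
  give one short reduction that covers all these rules. It is based on
  an election where each voter approves at most two candidates. We also
  show that counting the winning committees of the first phase of Method
  of Equal Shares is $\sharpwone$-hard for the committee size, a case
  that they left open.
\end{abstract}

\section{Introduction}

Many rules for approval-based multiwinner elections fill the committee
one seat at a time. If several candidates are equally good for a seat,
then the choice among them may change the outcome, or it may only change
the order in which the same people are elected. An organizer would like
to know which is the case. The main result of \citet{jf} is that this
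question is $\conp$-complete for the greedy variants of 1-concave Thiele
rules other than AV (Theorem~3.2 in the arXiv version of their paper).
They show the same for the Phragm{\'e}n rule (Corollary~3.3), and for
Method of Equal Shares (MEqS) and its Phase~1 (Theorem~3.4 and the
remark that follows it). Our contribution is as follows (see also
Table~\ref{tab:results}):
\begin{enumerate}
\item We prove all these results, in full generality, using one
  election. The only outside fact that we need is the $\np$-hardness of
  \textsc{Independent-Set}. For GreedyCCAV, GreedyPAV, Phragm{\'e}n,
  MEqS, and Phase~1 of MEqS, we get hardness even if no vote contains
  more than two candidates.
\item Janeczko and Faliszewski reuse their construction for Phase~1 of
  MEqS to show that counting its winning committees is $\sharpp$-hard.
  We replace this proof too, with a direct one that also gives
  $\sharpwone$-hardness.
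\end{enumerate}

The earlier proofs proceed rule by rule. The one for greedy rules uses
several scales of voter multiplicities, tuned to three consecutive
increments of the weight function so that two candidates, $p$ and $d$,
can reach exactly the same score in a prescribed iteration. The one for
Phase~1 of MEqS tracks the budgets of seven groups of voters, who pay
for seven groups of candidates. The result for Phragm{\'e}n is read off
a reduction that \citet{fgk,fgk26} designed for a robustness problem. We
are not aware of any later simplification. In our election $p$ and $d$
never need to tie: Candidate $d$ counts the selected vertices of the
input graph, and $p$ is a fixed threshold for this count. As nothing has
to be balanced exactly, the election does not depend on the rule, except
for padding.

Several ingredients are not ours. The overall plan, where all the
candidates that encode the instance are elected and their order decides
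between two rivals, is due to \citet{fgk} and was also followed by
\citet{jf}. From the latter paper we take the idea of counting
iterations with voters who approve two candidates, and two padding
tricks (candidates approved by everyone, and empty votes). Representing
edges as voters goes back at least to \citet{aziz}; \citet{yang} and
\citet{fhh} used it to make sequential rules select independent sets.
Finally, asking which candidate can be left for last is similar in
spirit to the end-vertex problem for graph searches \citep{beisegel}.

\begin{table}[t]
  \centering
  \begin{tabular}{l|ll}
    \toprule
    Rule & Earlier reduction from & Our proof \\
    \midrule
    Greedy Thiele rules & \textsc{Independent-Set} in cubic graphs
      & Theorem~\ref{thm:greedy} \\
    Phragm{\'e}n, MEqS & exact cover, via a robustness proof
      & Theorem~\ref{thm:money} \\
    MEqS (Phase 1) & exact cover, a separate construction
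      & Theorem~\ref{thm:money} \\
    \bottomrule
  \end{tabular}
  \caption{\label{tab:results}Proofs that $\unique$ is
    $\conp$-complete. Both of our theorems follow from
    Proposition~\ref{pro:core}.}
\end{table}

\section{Preliminaries}

An election $E = (C,V)$ has a set $C$ of candidates and a collection $V$
of voters, each of whom approves a subset of $C$. The voters who approve
a candidate are his or her \emph{supporters}. Given $E$ and a committee
size $k \leq |C|$, each of our rules selects candidates one by one. A
\emph{run} is an execution of the rule with some way of resolving its
internal ties, and a committee is winning if some run outputs it. This
is the parallel-universes tie-breaking of \citet{crx}. We use the same
rules as \citet{jf}; see the book of \citet{ls} for their background.

A \emph{1-concave Thiele rule} $f$ is given by a weight function $w$,
with $w(0)=0$ and with $w(i)$ computable in time polynomial in $i$,
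whose increments $\delta_i = w(i)-w(i-1)$ satisfy
$1 = \delta_1 \geq \delta_2 \geq \cdots \geq 0$. AV is the rule where
all the increments are $1$, CCAV has $\delta_2 = 0$, and PAV has
$\delta_i = 1/i$. We consider the following procedures:
\begin{description}
\item[Greedy-$f$.] A voter who approves $j$ of the already selected
  candidates contributes $\delta_{j+1}$ to the score of each unselected
  candidate that he or she approves. In each of $k$ iterations, the rule
  selects a candidate with the highest score.
\item[Phragm{\'e}n.] Starting from nothing, each voter earns money
  continuously, one unit per unit of time. When the supporters of an
  unselected candidate hold one unit in total, they spend all of it to
  buy this candidate. The rule stops after $k$ purchases.
\item[MEqS.] In Phase~1, each voter starts with budget $k/|V|$. An
  unselected candidate is \emph{affordable} if his or her supporters
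  hold at least one unit in total. The candidate's \emph{per-voter cost}
  is then the least $\rho$ such that one unit is collected when each
  supporter pays $\rho$, or all that he or she has if this is less.
  Phase~1 keeps buying a candidate with the lowest per-voter cost until
  no one is affordable, so it may output fewer than $k$ candidates. The
  full rule fills the remaining seats by running Phragm{\'e}n from the
  leftover budgets.
\end{description}
In the $\np$-complete problem \textsc{Independent-Set} \citep{gj}, the
input is a graph $G$ with vertex set $V(G)$ and an integer $h$, where
$1 \leq h \leq |V(G)|$. The question is if $G$ has $h$ pairwise
nonadjacent vertices.

\section{Unique Winning Committee}\label{sec:unique}

We first describe our election and analyze it without reference to a
specific rule. Then we check that this analysis applies to each of our
rules.

\begin{definition}
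  For a rule $f$, the input of $f$-$\unique$ is an election and a
  committee size, and the question is whether $f$ has exactly one
  winning committee.
\end{definition}

For all our rules this problem is in $\conp$, because two runs with
different outputs certify a negative answer and can be verified in
polynomial time. (Amounts of money have polynomial length, since each
purchase multiplies their common denominator by at most $|V|$.)

For hardness, let $(G,h)$ be an instance of \textsc{Independent-Set}
with $n$ vertices, and let $M = 2hn$. We form an election $E$ with
candidate set $V(G) \cup \{z,p,d\}$ and the following voters:
\begin{enumerate}
\item For each edge $\{u,v\}$, there are $2h$ voters who approve
  $\{u,v\}$.
\item For each vertex $v$, there are two voters who approve $\{v,d\}$.
\item There are $2h-1$ voters who approve $\{z,p\}$.
\item There are $M+1$ voters who approve $\{p,d\}$.
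\end{enumerate}
So far, no candidate has more than $D = M+2n+1$ supporters. We let
$N = (D+1)^2$ and we add voters who approve a single candidate each, so
that $z$ has $N+1$ supporters and everyone else has $N$. (The exact
value of $N$ matters only in Theorem~\ref{thm:money}.) The election is
computable in polynomial time.

At a given point of a run, the \emph{overlap} $\ell(c)$ of an unselected
candidate $c$ is the number of $c$'s supporters who approve some
selected candidate. Once one of $p$ and $d$ is selected, the other has
overlap greater than $M$, and we call this other candidate
\emph{blocked}. Candidates who are not blocked have overlap at most $M$:
The bound is $2h(n-1)+2$ for a vertex, $2n$ for $d$, and $2h-1$ for $p$
and $z$.

\begin{definition}
  A rule is \emph{overlap-driven} on $E$ if (a)~each of its runs selects
  $z$, then selects $n+1$ further candidates, each with the lowest
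  overlap at the time, and then stops, and (b)~in each of these $n+1$
  iterations the rule is free to select any candidate with overlap zero.
\end{definition}

\begin{proposition}\label{pro:core}
  A rule that is overlap-driven on $E$ has a unique winning committee if
  and only if $G$ has no independent set of size $h$.
\end{proposition}
\begin{proof}
  Each run leaves out exactly one candidate, and a blocked candidate is
  not selected while anyone else remains. So a run outputs
  $W_p = V(G) \cup \{z,p\}$ if it takes $p$ as the first of the two
  rivals, and $W_d = V(G) \cup \{z,d\}$ if it takes $d$. After $z$ is
  selected, and until $p$ or $d$ is, we have:
  \[
    \ell(p) = 2h-1, \qquad
    \ell(d) = 2|S|, \qquad
    \ell(v) = 2h \cdot (\text{number of neighbors of $v$ in $S$}),
  \]
  where $S$ is the set of selected vertices and $v$ is any other vertex.
  In particular, $d$ can be selected right after $z$, so $W_d$ always
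  wins. It remains to see when $W_p$ wins.

  If $G$ has an independent set of size $h$, then the rule can select
  its members right after $z$, as each has overlap zero in its turn.
  From then on $\ell(d) \geq 2h > \ell(p)$, so the run outputs $W_p$.

  Conversely, suppose that a run selects $p$, and let $S$ be the set of
  vertices selected earlier. Each member of $S$ was chosen when $p$ was
  available, so its overlap was below $2h$ and it had no selected
  neighbor. Thus $S$ is independent. Further, $p$ was chosen when $d$
  was available, so $2|S| \geq 2h-1$, i.e., $|S| \geq h$.
\end{proof}

For the greedy rules, the score of a candidate is a decreasing function
of his or her overlap, so the main theorem follows at once.

\begin{theorem}\label{thm:greedy}
  For each 1-concave Thiele rule $f$ other than AV,
  Greedy-$f$-$\unique$ is $\conp$-complete.
\end{theorem}
\begin{proof}
  As $f$ is not AV, there is a constant $t \geq 1$ such that
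  $\delta_1 = \cdots = \delta_t = 1 > \delta_{t+1}$. We extend $E$ with
  $t-1$ dummy candidates approved by all the voters, and we set the
  committee size to $(t-1)+(n+2)$. In the first $t-1$ iterations the
  score of each candidate is the number of his or her supporters, so
  the dummies are selected. We disregard them from now on, also when
  computing overlaps.

  Next comes $z$, with score $N+1$. Afterward, a supporter of an
  unselected candidate $c$ contributes $\delta_{t+1}$ if he or she
  counts toward $\ell(c)$, and $\delta_t = 1$ otherwise, because each
  voter approves at most two candidates of $E$. So the score of $c$ is
  $N - (1-\delta_{t+1})\ell(c)$. Hence the rule is overlap-driven on $E$
  and Proposition~\ref{pro:core} applies.
\end{proof}

Phragm{\'e}n and Phase~1 of MEqS can be treated together. Since $N$ is
large, all the candidates cost nearly the same per voter, so a voter who
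has paid once has almost nothing left.

\begin{theorem}\label{thm:money}
  $\unique$ is $\conp$-complete for Phragm{\'e}n, for Phase~1 of MEqS,
  and for MEqS.
\end{theorem}
\begin{proof}
  For Phragm{\'e}n, we use $E$ with committee size $n+2$. For Phase~1,
  we let the committee size $k$ be the number of voters in $E$, and we
  add voters, each approving only a new candidate of his or her own,
  until there are $k(N-M)$ voters. Then there are more than $k$
  candidates and the initial budget is $b = 1/(N-M) < 1$. The new
  candidates are never affordable, so we disregard them. We will show
  that both rules are overlap-driven on $E$.

  Under Phragm{\'e}n, let the \emph{price} $\rho(c)$ of an unselected
  candidate $c$ be the time when $c$ would be bought if there were no
  other purchases in the meantime. Under Phase~1, let it be the
  per-voter cost of $c$, which is defined if $c$ is affordable and is
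  then at most $b$. Both rules buy an arbitrary candidate with the
  lowest price. They start with $z$, whose price is $1/(N+1)$, while the
  other prices are $1/N$.

  Call a voter \emph{fresh} if he or she approves no selected candidate.
  When $c$ is bought, each fresh supporter pays exactly $\rho(c)$ and no
  one pays more. As $c$ has at most $N+1$ supporters, and at least $N-D$
  of them are fresh, every price satisfies:
  \[
    \frac{1}{N+1} \leq \rho(c) \leq \frac{1}{N-D}.
  \]
  Consider a candidate $c \neq z$ who has a price, and a supporter of
  $c$ who is not fresh. This voter approves just one other candidate, so
  he or she was fresh when buying that candidate and paid at least
  $1/(N+1)$. His or her total income up to the purchase of $c$ is
  $\rho(c)$ under Phragm{\'e}n and $b$ under Phase~1, so at most
  $1/(N-D)$ in either case. There are $\ell(c) \leq D$ such supporters,
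  and together they can pay at most:
  \[
    D\left(\frac{1}{N-D} - \frac{1}{N+1}\right)
    = \frac{D^2+D}{D^2+D+1} \cdot \frac{1}{N+1} < \rho(c).
  \]
  The $N-\ell(c)$ fresh supporters pay the rest, so
  $(N-\ell(c))\rho(c) \leq 1 < (N-\ell(c)+1)\rho(c)$. That is:
  \begin{equation}\label{eq:price}
    \lfloor 1/\rho(c) \rfloor = N - \ell(c).
  \end{equation}
  Thus a lower overlap means a strictly lower price. Moreover, all the
  candidates with overlap zero have the same price, $1/N$. Hence
  Phragm{\'e}n is overlap-driven.

  For Phase~1, we also need to know who is affordable. If
  $\ell(c) \leq M$, then the fresh supporters of $c$ hold at least
  $(N-M)b = 1$. Conversely, if $c$ is affordable, then $\rho(c) \leq b$
  and \eqref{eq:price} gives $\ell(c) \leq M$. So the affordable
  candidates are exactly those who are not blocked, and Phase~1 stops
  when only the blocked candidate remains. Hence it is overlap-driven
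  too, and Proposition~\ref{pro:core} applies to both rules.

  For MEqS, we follow \citet{jf}. We take $E$ with committee size $n+2$
  and add empty votes until the initial budget is below $1/(N+1)$. Then
  Phase~1 buys no one, and the rule continues from a state that
  Phragm{\'e}n reaches before its first purchase. So the two rules have
  the same winning committees.
\end{proof}

GreedyCCAV and GreedyPAV have $t = 1$, so they need no dummies. This
gives the following strengthening.

\begin{corollary}
  For GreedyCCAV, GreedyPAV, Phragm{\'e}n, MEqS, and Phase~1 of MEqS,
  $\unique$ is $\conp$-complete even if each voter approves at most two
  candidates.
\end{corollary}

\section{Counting Winning Committees}

This section is independent of the previous one and concerns the
following problem.

\begin{definition}
  For a rule $f$, the input of $f$-$\counting$ is an election and a
  committee size, and the task is to compute the number of winning
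  committees.
\end{definition}

We give a polynomial-time Turing reduction from counting the size-$h$
independent sets of a graph. This problem is $\sharpp$-hard (via line
graphs, it includes counting perfect matchings \citep{valiant}), and it
is $\sharpwone$-hard for parameter $h$ (\citet{fg} show this for
cliques). Like \citet{fhh}, we choose the budgets so that each purchase
leaves the buyers with nothing. Then we use the standard technique of
polynomial interpolation.

\begin{theorem}\label{thm:counting}
  For Phase~1 of MEqS, $\counting$ is $\sharpp$-hard, and it is
  $\sharpwone$-hard when parameterized by the committee size.
\end{theorem}
\begin{proof}
  Let $(G,h)$ be the input, and let $a_j$ be the number of size-$j$
  independent sets of $G$. For each $r \in \{1,\ldots,h+1\}$ we form an
  election whose candidates are arranged in $h$ rows. Each row consists
  of a copy of every vertex and of $r$ blank candidates. The voters are
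  as follows:
  \begin{enumerate}
  \item For each two candidates from different rows that are copies of
    equal or adjacent vertices, one voter approves exactly these two.
    Further voters approve a single candidate each, so that all the
    candidates have the same number $q \geq 1$ of supporters. Let $Q$ be
    the size of this group.
  \item For each row, there are $Q$ voters who approve exactly the
    candidates in this row.
  \item There are $(h+1)q$ empty votes.
  \end{enumerate}
  The committee size is $h+1$. There are $(h+1)(Q+q)$ voters, so each
  has budget $1/(Q+q)$, and each candidate has $Q+q$ supporters. Thus a
  candidate is affordable exactly if none of his or her supporters has
  paid yet, and all the affordable candidates have the same per-voter
  cost. So the winning committees are the inclusion-maximal sets of
  candidates with pairwise disjoint sets of supporters.

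  Such a set has at most one member in each row and, due to the blanks,
  exactly one. We obtain it by choosing an independent set of some size
  $j \leq h$, assigning its vertices to distinct rows, and choosing a
  blank in each other row. Hence the number of winning committees is:
  \[
    \sum_{j=0}^{h} a_j \cdot \frac{h!}{(h-j)!} \cdot r^{h-j}.
  \]
  This is a polynomial in $r$ of degree at most $h$, with constant term
  $h!\,a_h$. We recover $a_h$ from its $h+1$ values by interpolation.
\end{proof}

\section{Summary}

We have shown that the hardness of detecting ties has a common source
for the greedy Thiele rules, Phragm{\'e}n, and MEqS: On our election,
each of them always prefers a candidate who shares fewer supporters with
those already selected, and this suffices to encode
\textsc{Independent-Set}. We have also settled the parameterized
hardness of counting for Phase~1 of MEqS. It would be interesting to see
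if the same election also shortens the proofs for robustness problems.

\end{document}
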